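\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The finite index theorem for unicritical polynomials]
{An elementary proof of the finite index theorem for unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(x)=x^d+c$, where $c$ is a nonconstant element of a function field $K$
in one variable over $\Qbar$, and let $\beta\in K$. For $d$ a prime power,
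Bridy, Doyle, Ghioca, Hsia and Tucker proved that the Galois group of the
iterated preimages of $\beta$ has finite index in the iterated wreath product
$[C_d]^\infty$ exactly when $\beta$ is neither periodic nor postcritical. We
give a short proof using only Kummer theory and basic facts about valuations.
A conic through five points replaces Yamanoi's theorem, and an embedding into
a $p$-adic field replaces the specialization theory of canonical heights. A
supplementary argument extends the theorem to every degree $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Fix a function field $K$ in one variable over $\Qbar$, an integer $d\ge2$, and
elements $c\in K\setminus\Qbar$ and $\beta\in K$. Put $f(x)=x^d+c$ and
\[
K_n=K(f^{-n}(\beta)),\qquad G_n(\beta)=\Gal(K_n/K),\qquad
G_\infty(\beta)=\varprojlim G_n(\beta).
\]
(A base point in $\Kbar$ is handled by enlarging $K$.) We write $a_n=f^n(0)$
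for the orbit of the critical point. For $n\ge1$, this is a monic polynomial
in $\Z[c]$ of degree $d^{n-1}$. The point $\beta$ is \emph{postcritical} if
$\beta=a_n$ for some $n\ge1$, and \emph{periodic} if $f^n(\beta)=\beta$ for
some $n\ge1$.

Through its action on the tree of preimages, $G_\infty(\beta)$ is a closed
subgroup of $[C_d]^\infty$, the infinitely iterated wreath product of a cyclic
group of order $d$. The study of such groups goes back to Odoni~\cite{Odoni},
and asking for the index to be finite amounts to asking for a dynamical
version of Serre's open image theorem~\cite{Serre}. Our purpose is to give a
simple proof of the following result of Bridy, Doyle, Ghioca, Hsia and
Tucker~\cite[Theorem~1.1]{BDGHT}.

\begin{thm}\label{main}
Suppose that $d$ is a power of a prime $p$. Then $G_\infty(\beta)$ has finite
index in $[C_d]^\infty$ if and only if $\beta$ is neither periodic nor
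postcritical.
\end{thm}

The pair $(f,\beta)$ is called \emph{eventually stable} over a field if the
polynomials $f^n(x)-\beta$ have a bounded number of irreducible factors over
that field. In~\cite{BDGHT}, the next statement is established on the way to
Theorem~\ref{main}. Here it is a consequence.

\begin{cor}[{\cite[Theorem~1.3]{BDGHT}}]\label{stable-cor}
If $d$ is a prime power and $\beta$ is not periodic, then $(f,\beta)$ is
eventually stable over $K$.
\end{cor}

The proof in~\cite{BDGHT}, on which the extension to higher transcendence
degree in~\cite{BDGHT2} also rests, finds simple zeros of $a_n-\beta$ by means
of Yamanoi's solution~\cite{Yamanoi} of Vojta's $(1+\epsilon)$-conjecture. It
obtains eventual stability over a finitely generated field by specializing to
a number field, using theorems of Call and Silverman~\cite{CS},
Baker~\cite{Baker}, and Jones and Levy~\cite{JL}. It then runs a ramification
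argument twice, once to control the constant field and once to compute the
Galois groups. The proof below quotes none of these results. It differs in
three places.

\begin{enumerate}
\item A positive proportion of simple zeros is enough, and these are found by
differentiating once and passing a conic through five points
(Lemma~\ref{simple}).
\item We send $c$ to a \emph{transcendental} $p$-adic integer. This is an
embedding of fields, so $\beta$ cannot become periodic, and no canonical
heights are needed (Proposition~\ref{stable}).
\item Automorphisms that move the constants still permute the places of
$K_n$. Eventual stability over a finitely generated field therefore gives the
Galois groups over $K$ directly (Section~\ref{sec-proof}).
\end{enumerate}

The proof of Theorem~\ref{main} is complete at the end of
Section~\ref{sec-proof}. The freedom to choose the $p$-adic embedding has a
further use: in Section~\ref{sec-degree} it removes the restriction on the
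degree. To our knowledge, this extension is new.

\begin{thm}\label{all-degrees}
Theorem~\ref{main} and Corollary~\ref{stable-cor} hold for every $d\ge2$.
\end{thm}

For the base point $\beta=0$, eventual stability in all degrees is due to
Hamblen, Jones and Madhu~\cite{HJM}. Other finite index theorems for $x^d+c$
have been proved by Hindes~\cite{Hindes} and by Han and Tucker~\cite{HT}.

\begin{rem}
The plan of combining eventual stability with primitive divisors, and of
moving a ramified place around by Galois conjugation, is that
of~\cite{BT,BDGHT}. Lemma~\ref{primitive} is the standard argument
of~\cite{GNT,BT}. The local computation in Proposition~\ref{stable} is that of
Jones and Levy~\cite{JL}, and embedding a finitely generated field into a
$p$-adic field is a device of Lech~\cite{Lech}. Lemma~\ref{simple} adapts the
use of auxiliary differential polynomials for moving targets in Nevanlinna
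theory; see~\cite{Osgood,Steinmetz} and, for five targets,~\cite{Yi}.
Derivations were applied to primitive divisors in orbits by Hindes and
Jones~\cite{HJ}. We do not treat the separate disjointness theorem for several
polynomials, \cite[Theorem~1.4]{BDGHT}.
\end{rem}

\section{Wreath products}

In this section we translate finite index into a statement about field
degrees. Let $T$ be the rooted tree of finite words in the alphabet $\Z/d\Z$.
The group $[C_d]^\infty$ consists of the automorphisms $\sigma$ of $T$ that
act on the children of each word $u$ by a rule $ui\mapsto\sigma(u)(i+k_u)$
with $k_u\in\Z/d\Z$. It is transitive on each level, and its restriction
$[C_d]^n$ to the first $n$ levels has order $\prod_{j=1}^n d^{d^{j-1}}$.

Let $\zeta\in K$ be a primitive $d$th root of unity. Label the root of $T$ by
$\beta$. If $u$ has label $z$, choose $y$ with $y^d=z-c$ and label $ui$ by
$\zeta^iy$. The Galois action on labels embeds $G_n(\beta)$ in $[C_d]^n$,
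compatibly in $n$; here we take $k_u=0$ when $y=0$. Moreover,
\begin{equation}\label{kummer}
K_n=K_{n-1}\bigl(\sqrt[d]{z-c}\;:\;z\in f^{-(n-1)}(\beta)\bigr).
\end{equation}
By Kummer theory, $[K_n:K_{n-1}]$ is the order of the subgroup of
$K_{n-1}^\times/(K_{n-1}^\times)^d$ generated by the nonzero radicands $z-c$.
In particular it divides $d^{d^{n-1}}$.

\begin{prop}\label{index}
The index of $G_\infty(\beta)$ in $[C_d]^\infty$ is finite if and only if
$[K_n:K_{n-1}]=d^{d^{n-1}}$ for all large $n$.
\end{prop}

\begin{proof}
Since $G_\infty(\beta)$ is closed, its index is the limit of
\[
[[C_d]^n:G_n(\beta)]=\prod_{j=1}^n\frac{d^{d^{j-1}}}{[K_j:K_{j-1}]},
\]
and each factor is a positive integer.
\end{proof}

\section{Necessary conditions}

One direction of Theorem~\ref{main} can be read off from~\eqref{kummer}.

\begin{prop}\label{necessary}
If $\beta$ is periodic or postcritical, then $G_\infty(\beta)$ has infinite
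index in $[C_d]^\infty$.
\end{prop}

\begin{proof}
If $\beta$ is periodic, then each $f^{-(n-1)}(\beta)$ contains a point $z$ of
its cycle, and $z-c$ is the $d$th power of the preceding point of the cycle,
which lies in $K$. If $\beta=a_m$, then $f^m(x)-\beta$ has a multiple root, so
there are fewer than $d^{n-1}$ radicands for $n>m$. In both cases
$[K_n:K_{n-1}]<d^{d^{n-1}}$ for all large $n$.
\end{proof}

\section{Height Estimates}

We now count zeros along the critical orbit. Fix a finite extension $M$ of
$K$. A \emph{place} of $M$ is a valuation $v\colon M^\times\to\Z$ that is
surjective and trivial on $\Qbar$. Write $v^+=\max\{v,0\}$. The height $h(z)$
of $z\in M$ is its number of poles, counted with multiplicity, so that
$h(z)=\sum_vv^+(z)$ for $z\ne0$. Both $h(y\pm z)$ and $h(yz)$ are at most
$h(y)+h(z)$, and $h(a_n)=d^{n-1}h(c)$ with $h(c)>0$. Implied constants may
depend on everything except $n$.

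\begin{lem}\label{simple}
Let $\gamma_1,\dots,\gamma_5\in M$ be distinct. Then at least $h(a_n)-O(1)$
places $v$ of $M$ satisfy $v(a_n-\gamma_i)=1$ for some $i$.
\end{lem}

\begin{proof}
Let $\omega$ be the differential $\mathrm{d}c/c$, and define a derivation of
$M$ by $\mathrm{d}z=z'\omega$. A polynomial $Q\in M[X,Y]$ of total degree at
most $2$ has six coefficients, so there is a nonzero one that vanishes at the
five points $(\gamma_i,\gamma_i')$. Put $b_n=Q(a_n,a_n')$. Both $a_n$ and
$a_n'$ are polynomials in $\Z[c]$ of degree $d^{n-1}$, whence
\begin{equation}\label{upper}
h(b_n)\le 2h(a_n)+O(1).
\end{equation}

We first check that $b_n\neq0$ for large $n$. At a pole $v$ of $c$ we have
$v(a_n)\to-\infty$, and comparing leading coefficients gives
$a_n'/a_n\equiv d^{n-1}$. Let $k=\deg Q$, and scale $Q$ so that its
homogeneous part of degree $k$ is $v$-integral with nonzero reduction
$R\in\Qbar[X,Y]$. For large $n$, the element $b_n/a_n^k$ then reduces to
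$R(1,d^{n-1})$, and this vanishes for at most two values of $n$.

Take $n$ so large that $b_n\ne0$ and $a_n\ne\gamma_i$ for all $i$, and set
$e_v=\sum_iv^+(a_n-\gamma_i)$ for each place $v$. We claim that
\begin{equation}\label{local}
e_v-1\le v^+(b_n)+O_v(1),
\end{equation}
where $O_v(1)$ denotes a nonnegative constant that is independent of $n$ and
is zero for all but finitely many $v$. We may assume that $e_v>0$. Choose $i$
so that $u=a_n-\gamma_i$ has the largest valuation; thus $v(u)\ge1$. For
$j\ne i$ we have $v(a_n-\gamma_j)\le v(\gamma_i-\gamma_j)$, so
$e_v\le v(u)+O_v(1)$. By the choice of $Q$, the element
$b_n=Q(\gamma_i+u,\gamma_i'+u')$ is a linear combination of
$u,\,u',\,u^2,\,uu',\,(u')^2$ whose coefficients depend only on $i$. Since
$v(u')\ge v(u)-1-v(\omega)$, it follows that $v(b_n)\ge v(u)-1-O_v(1)$. This
proves~\eqref{local}.

Finally, $\sum_ve_v=\sum_ih(a_n-\gamma_i)=5h(a_n)+O(1)$. If $e_v\ge2$, then
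$e_v\le2(e_v-1)$, so by~\eqref{local} and~\eqref{upper} such places contribute
at most $4h(a_n)+O(1)$ to the sum. Hence $e_v=1$ for at least $h(a_n)-O(1)$
places.
\end{proof}

\begin{lem}\label{primitive}
Suppose that $\beta$ is neither periodic nor postcritical. Then only
$O(d^{n/2})$ places $v$ of $M$ with $v(c)\ge0$ are zeros both of $a_n-\beta$
and of some $a_j-\beta$ with $1\le j<n$.
\end{lem}

\begin{proof}
At such a place, $f^{n-j}(\beta)\equiv f^{n-j}(a_j)=a_n\equiv\beta$. One of
$j$ and $n-j$ is at most $n/2$, so $v$ is a zero of $a_i-\beta$ or of
$f^i(\beta)-\beta$ for some $1\le i\le n/2$. These elements are nonzero by
hypothesis, and they have height $O(d^i)$ because
$h(f(z))\le d\,h(z)+h(c)$. Now sum over $i$.
\end{proof}

\section{Eventual Stability}\label{sec-stable}

As $K$ is finite over $\Qbar(c)$, we may fix a finite extension $F\subset K$
of $\Q(c)$ that contains $\beta$ and the $d$th roots of unity and satisfies
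$K=F\Qbar$. We need eventual stability only over $F$.

\begin{prop}\label{stable}
If $d$ is a power of $p$ and $\beta$ is not periodic, then $(f,\beta)$ is
eventually stable over $F$.
\end{prop}

\begin{proof}
Being uncountable, $\Z_p$ contains an element transcendental over $\Q$.
Sending $c$ to it, we embed $F$ in a finite extension $E$ of $\Q_p$. It
suffices to bound the number of factors over $E$. Let $\nu$ be the valuation
of $\overline{E}$ with $\nu(E^\times)=\Z$. If the roots of a monic $P\in E[x]$
all have positive valuation, or all have negative valuation, then $P$ has at
most $|\nu(P(0))|$ irreducible factors, as one sees from their constant terms.

If $\nu(\beta)<0$, this applies to $f^n(x)-\beta$ and gives the bound
$|\nu(a_n-\beta)|=|\nu(\beta)|$.

Suppose that $\nu(\beta)\ge0$. The reduction of $f$ is injective on
$\overline{\mathbb{F}}_p$, so it permutes the finite residue field of $E$.
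Hence some iterate $g=f^N$ satisfies $g(\beta)\equiv\beta$, and by injectivity
all roots of $g^j(x+\beta)-\beta$ have positive valuation. If $x\equiv y$ are
distinct and integral, then $(f(x)-f(y))/(x-y)\equiv dx^{d-1}\equiv0$. So in
the sum
\[
g^j(\beta)-\beta=\sum_{i=0}^{j-1}\bigl(g^{i+1}(\beta)-g^i(\beta)\bigr)
\]
the first term, which is nonzero because $\beta$ is not periodic, has smaller
valuation than all the others. Thus $f^{Nj}(x)-\beta$ has at most
$\nu(g(\beta)-\beta)$ irreducible factors for every $j\ge1$. This is enough,
since the number of factors of $f^n(x)-\beta$ is nondecreasing in $n$.
\end{proof}

\section{Ramification and Galois theory}

In this section $\beta$ is neither periodic nor postcritical. No iterated
preimage of $\beta$ equals $c$, so $f^{-j}(\beta)$ has $d^j$ elements, and
\begin{equation}\label{product}
a_n-\beta=\prod_{y\in f^{-j}(\beta)}(a_{n-j}-y)\qquad(0\le j<n).
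\end{equation}
We look for places that detect exactly one radicand in~\eqref{kummer}.

\begin{defn}
A point $z\in f^{-(n-1)}(\beta)$ is \emph{isolated} if some place $w$ of
$K_{n-1}$ has $w(z-c)=1$ and $w(y-c)=0$ for every other
$y\in f^{-(n-1)}(\beta)$.
\end{defn}

\begin{prop}\label{isolated}
Let $m\ge0$ and $\alpha\in f^{-m}(\beta)$. For all large $n$, the subset
$f^{-(n-1-m)}(\alpha)$ of $f^{-(n-1)}(\beta)$ contains an isolated point.
\end{prop}

\begin{proof}
Let $M=K_{m+3}$. For large $n$ there are a place $v$ of $M$ and a point
$\gamma\in f^{-3}(\alpha)$ such that
\begin{enumerate}
\item[(a)] $v(a_{n-m-3}-\gamma)=1$;
\item[(b)] $v(c)\ge0$, and $v(y_1-y_2)=0$ for all distinct
$y_1,y_2\in f^{-(m+3)}(\beta)$;
\item[(c)] $v(a_n-\beta)=1$, and $v(a_j-\beta)=0$ for $1\le j<n$.
\end{enumerate}
Indeed, Lemma~\ref{simple}, applied to five of the $d^3\ge8$ points of
$f^{-3}(\alpha)$, gives at least $d^{n-m-4}h(c)-O(1)$ places satisfying~(a).
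Condition~(b) excludes $O(1)$ of them. The rest have $v(a_n-\beta)=1$
by~\eqref{product}, and hence $v(\beta)\ge0$. By Lemma~\ref{primitive}, only
$O(d^{n/2})$ of these fail~(c).

Let $w$ be a place of $K_{n-1}$ above $v$. The preimages of $\beta$ in
$K_{n-1}$ are integral at $w$, and~\eqref{product} gives
\[
a_j-\beta=\prod_{y\in f^{-(j-1)}(\beta)}(c-y)\qquad(1\le j\le n).
\]
For $j<n$, condition~(c) shows that every factor is a unit at $w$. Thus
$K_{n-1}$ is built from $K$ by successively adjoining $d$th roots of units,
and $w$ is unramified over $K$, hence over $M$. Therefore $w(a_n-\beta)=1$.
Taking $j=n$, we find that one factor $c-z$ has valuation $1$ and all the
others are units, so $z$ is isolated. Since $z\equiv a_1$ at $w$, we have
$f^{n-m-4}(z)\equiv a_{n-m-3}\equiv\gamma$. By~(b), this forces
$f^{n-m-4}(z)=\gamma$, and so $f^{n-1-m}(z)=\alpha$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec-proof}

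\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{necessary}, we may assume that $\beta$ is neither periodic
nor postcritical. Let $\Gamma=\Gal(\Kbar/F)$. This group fixes $c$ and
preserves $\Qbar$, $K=F\Qbar$ and $f^{-(n-1)}(\beta)$. It therefore preserves
$K_{n-1}$ and permutes its places, so it carries isolated points to isolated
points.

The map $f$ induces a surjection from the set of $\Gamma$-orbits in
$f^{-(j+1)}(\beta)$ to the set of $\Gamma$-orbits in $f^{-j}(\beta)$. By
Proposition~\ref{stable} these sets have bounded size, so there is an $m$ such
that the surjection is a bijection for all $j\ge m$. For $n>m$, each orbit in
$f^{-(n-1)}(\beta)$ is then the full preimage of an orbit in $f^{-m}(\beta)$.
Applying Proposition~\ref{isolated} to the finitely many
$\alpha\in f^{-m}(\beta)$, we see that for large $n$ every orbit contains an
isolated point. Hence every $z\in f^{-(n-1)}(\beta)$ is isolated.

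If now $\prod_z(z-c)^{k_z}$ is a $d$th power in $K_{n-1}$, a place isolating
$z$ shows that $d\mid k_z$. So $[K_n:K_{n-1}]=d^{d^{n-1}}$ for all large $n$,
and Proposition~\ref{index} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stable-cor}]
If $\beta$ is not postcritical, then the irreducible factors of
$f^n(x)-\beta$ over $K$ correspond to the orbits of $G_\infty(\beta)$ on level
$n$ of $T$. Their number is at most $[[C_d]^\infty:G_\infty(\beta)]<\infty$.
If $\beta=a_m$, then no $\alpha\in f^{-m}(\beta)$ is periodic or postcritical,
because the $a_n$ are distinct. Each $(f,\alpha)$ is then eventually stable
over $K_m$, and $f^{m+n}(x)-\beta$ is a product of $d^m$ polynomials of the
form $f^n(x)-\alpha$.
\end{proof}

\section{The case of arbitrary degree}\label{sec-degree}

The hypothesis on $d$ entered only through Proposition~\ref{stable}, so
Theorem~\ref{all-degrees} follows from the next result. Its proof uses a
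different embedding for each prime dividing $d$.

\begin{prop}\label{stable-all}
Let $d\ge2$ be arbitrary, and let $F$ be as in Section~\ref{sec-stable}. If
$\beta$ is not periodic, then $(f,\beta)$ is eventually stable over $F$.
\end{prop}

\begin{proof}
Consider a backward orbit $\beta_0=\beta,\beta_1,\beta_2,\dots$, where
$f(\beta_n)=\beta_{n-1}$. Each extension $F(\beta_n)/F(\beta_{n-1})$ is cyclic
of some degree $d_n\mid d$. It suffices to show, for each backward orbit, that
$d_n=d$ for large $n$. Indeed, call $z$ \emph{stable} if $f^j(x)-z$ is
irreducible over $F(z)$ for all $j$. Preimages of stable points are stable,
and every backward orbit will contain a stable point. By K\"onig's lemma, some
$f^{-m}(\beta)$ then consists of stable points. For $n\ge m$, every root of
$f^n(x)-\beta$ thus has degree at least $d^{n-m}$ over $F$, so there are at
most $d^m$ factors.

Fix a prime $p\mid d$, and write $d=qe$ with $q=p^r$ and $p\nmid e$. We must
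show that $q\mid d_n$ for large $n$. Embed $\Kbar$ in $\Qbar_p$ by sending $c$
to a transcendental element of $p^2\Z_p^\times$. Normalize the valuation by
$\nu(p)=1$, and let $E_n$ be the compositum of $\Q_p$ and $F(\beta_n)$. If
$\beta$ is a unit, then so is each $\beta_n$, and we let $t_n\in E_n$ be the
root of unity of order prime to $p$ with the same reduction as $\beta_n$.
Otherwise no $\beta_n$ is a unit, and we let $t_n=0$. In both cases
$t_n^d=t_{n-1}$, and $\epsilon_n=\nu(\beta_n-t_n)$ is nonzero.

\smallskip
\emph{Case 1: $\epsilon_k<1$ for some $k$.} Suppose that $\epsilon_{n-1}<1$.
If $\beta$ is not a unit, then $\epsilon_n=\epsilon_{n-1}/d$. If $\beta$ is a
unit, then $\epsilon_n=\epsilon_{n-1}/q$, because
\[
\beta_{n-1}-t_{n-1}\equiv(\beta_n^e-t_n^e)^q\pmod p
\qquad\text{and}\qquad \nu(\beta_n^e-t_n^e)=\epsilon_n.
\]
By induction, the rational numbers $\epsilon_n$ with $n\ge k$ satisfy
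$\ord_p(\epsilon_n)=-rn+O(1)$. The denominator of $\epsilon_n$ divides
$[E_n:\Q_p]$, which divides $[E_0:\Q_p]\,d_1\cdots d_n$ since each step of the
tower is Galois. Hence $\sum_{j\le n}(r-\ord_pd_j)$ is bounded above. Its
terms are nonnegative integers, so $q\mid d_n$ for large $n$.

\smallskip
\emph{Case 2: $\beta_n\equiv t_n\pmod p$ for all $n$.} We show that this is
impossible. As $p\mid d$, for integral $x,y$ and $k\ge1$ we have
\begin{equation}\label{contract}
x\equiv y\pmod{p^k}\quad\Longrightarrow\quad f(x)\equiv f(y)\pmod{p^{k+1}}.
\end{equation}
Consequently
\begin{equation}\label{digit}
\beta_n\equiv f^2(t_{n+2})=f(t_{n+1}+c)\equiv f(t_{n+1})=t_n+c\pmod{p^3}.
\end{equation}

We claim that every $t_n$ lies in $E_0$. For this we may assume that $\beta$
is a unit. Let $\sigma\in\Gal(E_n/E_{n-1})$. The roots of unity
$\sigma(\beta_n)/\beta_n$ and $\xi=\sigma(t_n)/t_n$ are congruent modulo $p^2$
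by~\eqref{digit}, so they are equal. Then
$\sigma(\beta_n-t_n)=\xi(\beta_n-t_n)$, and~\eqref{digit} gives
$c\equiv\xi c\pmod{p^3}$. Thus $\xi\equiv1\pmod p$. Since $\xi$ has order
prime to $p$, we get $\xi=1$ and $\sigma=1$. So $E_n=E_{n-1}$ for all $n$,
which proves the claim.

The $t_n$ therefore form a backward orbit of $x\mapsto x^d$ inside a finite
set, so there is an $N\ge1$ with $t_{n+N}=t_n$ for all $n$. Then
$\beta_{n+N}\equiv\beta_n\pmod p$, and $n$ applications of~\eqref{contract}
give $\beta_N\equiv\beta\pmod{p^{n+1}}$. Letting $n\to\infty$, we obtain
$\beta_N=\beta$. Thus $\beta$ is periodic, a contradiction.
\end{proof}

\begin{rem}
Case~2 depends on having $c\neq0$. Tucker and Zhu~\cite{TZ} have shown that
$(x^6,-1)$ is not eventually stable over $\Q$, although $-1$ is not periodic.
\end{rem}

\end{document}
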